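# Counting the attractors of the weakly dissipative Ikeda map under quasiperiodic forcing

Claude

*Autonomous unpublished manuscript*

The Ikeda map with pump amplitude $A$, small loss $\delta=1-B$ and modulation depth $\varepsilon$ is studied analytically. For $\delta\ll A\le\delta^{1/2+c}$, outside a thin set of amplitudes, every orbit is proved to converge to one of finitely many invariant curves. The number of attractors is asymptotic to $A^2(1+\varepsilon^2/2)/(2\pi\delta^2)$. For $\delta$ polynomially smaller than $A^2$, the number of stable primary curves is expressed through the spectrum of the almost Mathieu operator, and it decays at large $\varepsilon$.

## Introduction

A conservative system has no attractors, and a strongly dissipative one usually has few. Between these cases, weak friction can turn a great many stability islands into basins of attraction. Feudel, Grebogi, Hunt and Yorke [1] found more than a hundred attractors in the kicked rotor and related their number to the damping through explicitly known periodic orbits. Similar multistability occurs in the Ikeda map [2], as shown numerically in [3].

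Quasiperiodic forcing turns fixed points into invariant curves, for which there are no explicit formulas. Pozdnyakov, Savin and Savin [4] found numerically that many stable curves coexist in the forced Ikeda map. At their parameter values the number falls, non-monotonically, as the modulation grows. Lai and Grebogi [5] gave a heuristic account of the suppression of multistability by such forcing. On the analytic side, Morozov and Morozov [6] studied resonances and global dynamics of nearly Hamiltonian planar flows under quasiperiodic perturbation by averaging. Delshams and Ortega [7] reduced the search for invariant curves of a class of forced cylinder maps to a scalar equation. Jalnine, Kuznetsov and Osbaldestin [8] linked the linearized motion near a torus of the forced Hénon map to the Harper equation, through a Fourier truncation.

We know of no earlier proof that the forced Ikeda map has arbitrarily many attractors, and of no asymptotic formula for their number. Here we obtain both. In one range of parameters we also prove that the list of attractors is complete, although the number of active resonances is unbounded. The tools include classical ones: averaging, interpolation of a map by a flow, and the energy function of a damped pendulum with torque.

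Section 1 introduces the system and states the results. Section 2 describes the whole phase space when $A^2\ll\delta$. Section 3 treats $\delta\ll A^2$, and Section 4 discusses the results and their limits.

## 1. The forced Ikeda map and its invariant curves

We consider

$$\theta'=\theta+\omega \pmod{2\pi},\qquad z'=Af(\theta)+Bz\,e^{i(|z|^2+\psi)},\qquad B=1-\delta. \tag{1}$$

Here $\omega/2\pi$ is irrational and $f=\sum_{m\in S}f_me^{im\theta}$ is a nonzero trigonometric polynomial, with $f_m\ne0$ for $m\in S$. The model of [4] has $f=1+\varepsilon\sin\theta$. The map is a diffeomorphism, and its Jacobian in $z$ is $B^2$.

An *invariant curve* is an invariant graph of a continuous function $z(\theta)$. It is *attracting* if the derivative in $z$ along it contracts uniformly exponentially. It is a *saddle* if this derivative has uniformly expanding and contracting directions.

**Theorem 1.** *Fix $f,\omega,\psi$ and $0<\kappa<1$. For every sufficiently small $\delta$ there is a set $\mathcal E_\delta$ with $\int_{\mathcal E_\delta}dA/A\le\delta^2$ such that the following holds for*

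$$\delta\le A\le\delta^{(1+\kappa)/2},\qquad A\notin\mathcal E_\delta .$$

*(a) The map has $N$ attracting curves and $N-1$ saddle curves, and every orbit converges to one of them. Lebesgue almost every orbit converges to an attracting curve.*

*(b) One attracting curve lies in $|z|\le CA^{1/3}$. The others form families indexed by $m\in S$. The curves of family $m$ wind $m$ times around the origin, and their number is*

$$N_m=\frac{A^2|f_m|^2}{2\pi\delta^2}+O\!\left(1+\frac{A^4}{\delta^3}\right). \tag{2}$$

*For $A\in\mathcal E_\delta$, (2) remains valid as a lower bound.*

Thus, as $\delta\to0$ and $A/\delta\to\infty$, Parseval's identity gives

$$N\sim\frac{A^2}{2\pi\delta^2}\,\langle|f|^2\rangle,\qquad\text{that is,}\quad N\sim\frac{A^2}{2\pi\delta^2}\Big(1+\frac{\varepsilon^2}{2}\Big)\ \text{ for the model of [4].} \tag{3}$$

For the second result take $f=1+\varepsilon\sin\theta$. Let $\Sigma_\lambda$ be the spectrum of the almost Mathieu operator

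$$v_{n+1}+v_{n-1}+2\lambda\sin(\theta+n\omega)\,v_n .$$

Put

$$\mathcal B_\varepsilon=\{b\in\mathbb R:\ |b|\varepsilon\le2,\ \ 2-b\in\Sigma_{b\varepsilon/2}\},\qquad \Phi(\varepsilon)=\frac18\int_{\mathcal B_\varepsilon}|b|\,db .$$

The *primary centres* are the points $z=\pm i\sqrt{I_0}$ with $0<I_0\in2\pi\mathbb Z-\psi$. We label them by $b=\pm2A\sqrt{I_0}$, and near each we write $z=\pm\sqrt{I_0+p}\,e^{iq}$.

Let $P_\sigma$ count the centres with $\sigma\le|b|\le1/\sigma$ that carry an attracting curve $(q(\theta),p(\theta))$ with two properties. The curve is holomorphic in $|\operatorname{Im}\theta|<\sigma$, and there $|q-\pi/2|+|p|\le1/|\ln A|$.

**Theorem 2.** *Let $\omega/2\pi$ be Diophantine, and fix $\psi$, $\kappa>0$ and $\nu>2+\kappa$. For almost every $\varepsilon>0$, uniformly in $A^\nu\le\delta\le A^{2+\kappa}$,*

$$\lim_{\sigma\to0}\ \limsup_{A\to0}\ \Big|\frac\pi2A^2P_\sigma-\Phi(\varepsilon)\Big|=0 .$$

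*In particular, there are at least $(2\Phi(\varepsilon)/\pi-o(1))A^{-2}$ attracting curves. Moreover,*

$$\Phi(0)=1,\qquad \Phi(\varepsilon)\le\frac1{2\varepsilon^2},\qquad\int_0^\infty\Phi(\varepsilon)\,d\varepsilon=\frac12 . \tag{4}$$

Below, $c$ and $C$ are positive constants depending only on the fixed data. Both proofs use a quantitative form of the persistence of hyperbolic curves.

**Lemma 1.** *Consider $\theta'=\theta+\omega$, $x'=Mx+R(\theta,x)$, where $M$ is a real $2\times2$ matrix with $\|M\|\le C$. Suppose the moduli of its eigenvalues differ from $1$ by at least $\rho$, and*

$$|R(\theta,0)|\le\eta\le\rho^6,\qquad\|D_xR\|\le\rho^3+C|x|\quad\text{for }|x|\le\rho^3 .$$

*For small $\rho$ there is an invariant curve $u$ with $|u|\le C\eta\rho^{-2}$. It is attracting if $M$ is stable, and a saddle if $M$ is a saddle. If $R$ is holomorphic and the bounds hold in a strip in $\theta$, then $u$ is holomorphic and obeys its bound in that strip.*

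*Proof.* Make $M$ triangular by a unitary change of basis. Geometric series then show that $\mathcal Lu=u(\cdot+\omega)-Mu$ has an inverse of norm at most $C\rho^{-2}$ in the supremum norm. Hence $u\mapsto\mathcal L^{-1}R(\cdot,u)$ is a contraction of the ball $\|u\|\le\rho^3$, for continuous or holomorphic functions.

Along its fixed point the derivative is $M+O(\rho^3)$. In a basis with condition number $O(1/\rho)$, the matrix $M$ has norm at most $1-\rho/2$ in the stable case and is diagonal in the saddle case. In this basis the perturbation is $O(\rho^2)$, so the contraction or the cone condition persists. ∎

## 2. The phase space at $A^2\ll\delta$: resonance zones and their attractors

We now prove Theorem 1. Write

$$I=|z|^2,\qquad \mu=A^2/\delta,\qquad d=\delta^{\kappa/3},\qquad\gamma=-2\ln B=2\delta(1+O(\delta)).$$

Then $\delta\le A\le\mu\le d^3$. Every orbit enters and remains in the disc $|z|\le r_*=2A\|f\|_\infty/\delta$. In this disc

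$$|I'-I|\le CA(|z|+A)\le Cd^3 . \tag{5}$$

### 2.1. Every orbit ends in one zone

The resonant levels form the discrete periodic set

$$\Lambda=\{m\omega-\psi+2\pi k:\ m\in S,\ k\in\mathbb Z\}.$$

Each level determines its $m$. Let $\Lambda_0$ consist of $0$ and the positive levels.

**Lemma 2.** *Every orbit eventually stays in a zone $|I-I_0|\le2d$ with $I_0\in\Lambda_0$.*

*Proof.* Put

$$g(\theta,I)=\sum_{m\in S}\frac{f_me^{im\theta}}{e^{im\omega}-Be^{i(I+\psi)}},\qquad w=z-Ag(\theta,I).$$

Substitution in (1) gives the exact identity

$$w'=Be^{i(I+\psi)}w+A\,[\,g(\theta',I)-g(\theta',I')\,].$$

Suppose $\ell=\operatorname{dist}(I,\Lambda)\ge d$. Between $I$ and $I'$ we have $|g|\le C/\ell$ and $|g_I|\le C/\ell^2$. Since $A^2/\ell^2\le\delta d$, (5) yields

$$|w'|\le(1-\delta/2)|w|+C\delta A/\ell,\qquad |w-z|\le CA/\ell . \tag{6}$$

Call $I$ *free* if $\operatorname{dist}(I,\Lambda_0)\ge d$. At a free value, $|z|\ge\sqrt d$ and $A/\ell\le d^2$. Hence $|w|$ drops by at least $\delta\sqrt d/4$ in one step, and $|w|^2=I+O(d^2)$.

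It follows that $I$ cannot remain free forever. Nor can it cross a free interval of length $d$ upwards. Indeed, its steps are $O(d^3)$, so during such a crossing $|w|^2$ would grow by $d-O(d^2)$.

The orbit therefore comes within $d$ of some $I_0\in\Lambda_0$ infinitely often. After the first visit it cannot rise above $I_0+2d$. It cannot fall below $I_0-2d$ either, because it would have to cross upwards to return. ∎

### 2.2. Normal form in a zone with $I_0>0$

Let $0<I_0\le r_*^2+1$ be a level belonging to $m$. Put

$$z=\sqrt{I_0+p}\;e^{i(q+m\theta+\phi)},\qquad F(\theta)=f(\theta)e^{-i(m\theta+m\omega+\phi)},$$

with the constant $\phi$ chosen so that $F$ has mean $|f_m|$. Introduce

$$b=2A\sqrt{I_0},\qquad D=\gamma I_0,\qquad s=1/I_0 .$$

Then $c\delta\le b\le C\mu$, $\;c\gamma\le D\le Cb$, $\;s\le C$ and $\gamma=sD$.

Write $X_h=h_p\partial_q-h_q\partial_p$. The rotation, damping and kick in (1) are, in this order, the time-one maps of

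$$X_{p^2/2},\qquad Y=-D(1+sp)\,\partial_p,\qquad X_h\ \text{ with }\ h=b\sqrt{1+sp}\,\operatorname{Im}\big(F(\theta)e^{-iq}\big). \tag{7}$$

This representation is analytic in $b,D,s$, including at $s=0$.

**Lemma 3.** *On $|p|\le5d$ there are $\theta$-dependent coordinates $x=(q,y)$, differing from $(q,p)$ by $O(b)$, in which*

$$x'=\varphi^1(x)+R(\theta,x),\qquad\|R\|_{C^1}\le\delta^{20}.$$

*Here $\varphi^t$ is the flow of an autonomous field $X$ with uniformly bounded derivatives, of the form*

$$\dot q=K_y,\qquad\dot y=-G(q)-K_q-\gamma y . \tag{8}$$

*The function $K(q,y)$ satisfies $K(q,0)=0$, $K_y=y(1+O(d))$ and $K_q=O(by^2)$. The function $G$ and its mean $\bar G$ satisfy*

$$G=D-b|f_m|\cos q+O(b^2)\ \text{ in }C^2,\qquad \partial_bG=-|f_m|\cos q+O(b),\qquad\bar G=D(1+O(b)). \tag{9}$$

*Proof.* Give $p$ weight $1$ and give $b,D$ weight $2$. Consider formal series in these variables whose coefficients are polynomials in $s$ and trigonometric polynomials in $q,\theta$. The field $Y$ raises weights by at least $1$. If $\chi$ has weight $j$, then $X_\chi$ raises them by $j-1$. Since $\operatorname{div}Y=-sD$ is constant,

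$$[Y,X_\chi]=X_{Y\chi+sD\chi}.$$

So all brackets of the fields (7) are Hamiltonian. By the Campbell–Hausdorff formula, the map is formally the time-one map of $Y+X_H$, where

$$H=\tfrac12p^2+b\operatorname{Im}(Fe^{-iq})+\text{terms of weight}\ge3 .$$

Conjugate by the time-one map of $X_\chi$, with $\chi$ of weight $j\ge2$. This adds $\chi(\theta+\omega)-\chi(\theta)$ and terms of higher weight to $H$. Only finitely many harmonics occur at each weight, and $\omega/2\pi$ is irrational. We can therefore remove the dependence on $\theta$ one weight at a time. All terms depending on $q$ or $\theta$, and hence all the $\chi$, are divisible by $b$.

Stop at a fixed high weight and truncate. This gives an autonomous Hamiltonian

$$H=\tfrac12p^2-b|f_m|\sin q+\text{terms of weight}\ge3,$$

whose $q$-dependent part is divisible by $b$. The conjugated map and the time-one map of $Y+X_H$ are analytic near $p=b=D=0$, uniformly in $q,\theta,s$. Their Taylor series agree to as high an order as we choose. Since $|p|,b,D\le Cd$ and $d$ is a power of $\delta$, Taylor's theorem gives the bound on $R$.

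We have $H_{pp}=1+O(d)$, so $H_p=0$ has a solution $p=p_0(q)$, which is $O(b)$ together with its $q$-derivatives. Set

$$y=p-p_0(q),\qquad V(q)=H(q,p_0(q)),\qquad K=H-V .$$

This change preserves area and gives (8) with $G=V'+D+\gamma p_0$. The bounds on $K$ follow from

$$K=y^2\int_0^1(1-t)H_{pp}(q,p_0+ty)\,dt .$$

Finally, $G-D+b|f_m|\cos q$ is analytic and vanishes to second order in $(b,D)$, and $V'$ has mean zero. This gives (9). ∎

### 2.3. The invariant curves of a zone

By (9), $G$ has a single minimum, at a point $q_*$ near $0$. Its value is

$$G_*=D-b|f_m|+O(b^2)=b\Big(\frac{\delta\sqrt{I_0}}{A}-|f_m|+O(\mu)\Big). \tag{10}$$

Let $\mathcal E_\delta$ be the set of $A$ for which $|G_*|<\delta^4$ in some zone. For fixed $I_0$ and $\delta$ we have $\partial_bG_*\le-c$ and $b\ge c\delta$. Each zone thus contributes logarithmic measure $O(\delta^3)$. There are $O(\delta^{\kappa-1})$ zones, so $\int_{\mathcal E_\delta}dA/A\le\delta^2$.

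Assume $|G_*|\ge\delta^4$. If $G_*>0$, the field (8) has no equilibria.

If $G_*<0$, then $G$ has two zeros $q_\pm$. For $|q|\le2\pi/3$ the quantity $|G'|$ is comparable to $b|q-q_*|$, and on the rest of the circle $G\ge cb$. Hence $|q_\pm-q_*|\ge c\delta^2b^{-1/2}$, and so

$$|q_+-q_-|\ge\delta^2,\qquad\pm G'(q_\pm)\ge\delta^3,\qquad |G(q)|\ge\delta^3\operatorname{dist}(q,\{q_\pm\}).$$

The eigenvalues at $(q_\pm,0)$ solve $\lambda^2+\gamma\lambda+K_{yy}G'=0$, and both are $o(1)$. They are either non-real with real part $-\gamma/2$, or real with modulus at least $2\delta^3$. Lemma 1 with $\rho=\delta^3$ now gives an attracting curve $(q_+,0)+u_+(\theta)$ and a saddle curve $(q_-,0)+u_-(\theta)$, where $u_\pm=O(\delta^{14})$.

Straighten both curves by the substitution

$$x\mapsto x+\beta_+(q)u_+(\theta)+\beta_-(q)u_-(\theta),$$

where $\beta_\pm$ are cutoff functions at scale $\delta^2$ around $q_\pm$. The substitution is $O(\delta^{10})$-close to the identity in $C^2$. The new remainder is therefore $O(\delta^{10})$ in $C^1$, and it vanishes at both equilibria. For either sign of $G_*$ we obtain

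$$|R(\theta,x)|\le\delta^3W(x),\qquad W=\sqrt{y^2+G(q)^2}. \tag{11}$$

**Lemma 4.** *If $|G_*|\ge\delta^4$, every orbit that stays in the zone converges to one of the two curves. In particular, no orbit stays there when $G_*>0$.*

*Proof.* Lift $q$ to the real line and join the points of the orbit by

$$x(t)=\varphi^{t-n}(x_n)+(t-n)R(\theta_n,x_n),\qquad n\le t\le n+1 .$$

The function $W$ is Lipschitz and $|X|\le CW$. So on $[n,n+1]$ it is comparable to $W_n=W(x_n)$, and (11) gives $\dot x=X(x)+O(\delta^3W)$.

Let $U'=G$ and put

$$L=U(q)+K(q,y)+\gamma G(q)y .$$

Then $|\nabla L|\le CW$ and

$$XL=-\gamma yK_y+\gamma G'yK_y-\gamma G\,(G+K_q+\gamma y).$$

Consequently, along $x(t)$,

$$\dot L=-\gamma(1+o(1))W^2 . \tag{12}$$

Here $o(1)$ is uniformly small as $\delta\to0$. If $L$ is bounded below, then $W_n\to0$ and the steps tend to zero. The orbit then converges to an equilibrium, which is the assertion.

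Suppose instead that $L\to-\infty$. Since $L=\bar Gq+O(1)$ with $\bar G>0$, we have $q\to-\infty$. Also $W$ never vanishes, since the equilibria are fixed.

We claim that $y$ has at most one zero. Suppose $y(t_1)=0$ and $G(q(t_1))<0$. Let $q_s$ be the nearest zero of $G$ to the left of $q(t_1)$. On the line $q=q_s$,

$$L=U(q_s)+K\ge U(q_s)>U(q(t_1))=L(x(t_1)).$$

By (12) the path never reaches this line, contrary to $q\to-\infty$. So $G>0$ at every zero of $y$. Both one-sided derivatives of $y$ are then negative there, which proves the claim.

On $[n,n+1]$, equations (8) give

$$y(t)=y_n-(t-n)G(q_n)+o(1)W_n,\qquad \dot q=y+o(1)W_n .$$

Thus $\int_n^{n+1}|y|\,dt\ge cW_n$. Since $y$ eventually has constant sign and $q\to-\infty$, it follows that $q_n-q_{n+1}\ge cW_n$ for large $n$. Using (12) and $W_n\le Cd$,

$$L(x_n)-L(x_{n+1})\le C\gamma W_n^2\le C\gamma d\,(q_n-q_{n+1}).$$

Summing and dividing by $|q_n|$ gives $\bar G\le C\gamma d$. This contradicts $\bar G\ge c\gamma$. ∎

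### 2.4. The central zone

**Lemma 5.** *The zone $I\le2d$ contains an attracting curve with $|z|\le CA^{1/3}$. Every orbit that stays in the zone converges to it.*

*Proof.* First let $0\notin\Lambda$, so that $\ell\ge c$ in (6). For a large constant $C_1$, the part of the zone with $|w|\le C_1A$ is forward invariant and contains the graph $z=0$. It absorbs all orbits that stay in the zone, and it lies in a disc $|z|\le CA$. On that disc the map has Lipschitz constant at most $B(1+CA^2)<1$ in $z$. The images of the graph $z=0$ therefore converge uniformly to the required curve.

Now let $0\in\Lambda$ belong to $m$, and put $z=\zeta e^{i(m\theta+\phi)}$. The map becomes

$$\zeta'=B\zeta e^{i|\zeta|^2}+AF(\theta).$$

It is the composition of the time-one maps of $i|\zeta|^2\zeta$, $-\gamma\zeta/2$ and $AF$. The first and third fields are Hamiltonian, and the second has constant divergence. The construction in Lemma 3 applies, with weight $1$ for $\zeta,\bar\zeta$ and weight $3$ for $A,\gamma$. Up to a $C^1$ error $\delta^{20}$, it gives the time-one map of

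$$X=i\nabla H-\tfrac\gamma2\zeta,\qquad H=\tfrac14|\zeta|^4-A|f_m|\operatorname{Im}\zeta+\text{terms of weight}\ge5 .$$

Recall that $\gamma\le CA$. With $\zeta=A^{1/3}v$ we have $X/A=i|v|^2v+|f_m|+o(1)$ in $C^1$ on bounded sets. Hence $X$ has a zero $\zeta_*=i(A|f_m|)^{1/3}(1+o(1))$.

Subtract from $H$ its first-order Taylor polynomial at $\zeta_*$, and call the result $\tilde H$. Then $X=i\nabla\tilde H-\frac\gamma2(\zeta-\zeta_*)$. The Hessian of $\tilde H$ is at least $|\zeta|^2-C(|\zeta|+A^{1/3})^3$. Integrating it along the segment from $\zeta_*$ to $\zeta$ gives

$$X\tilde H=-\tfrac\gamma2\langle\nabla\tilde H,\zeta-\zeta_*\rangle\le-c\gamma A^{2/3}|\zeta-\zeta_*|^2 .$$

The Hessian is positive at $\zeta_*$, so both eigenvalues of $X$ there have real part $-\gamma/2$. Lemma 1 with $\rho=\delta^3$ gives an attracting curve. After translating this curve to $\zeta_*$, the remainder is $O(\delta^{14}|\zeta-\zeta_*|)$. Thus $\tilde H$ falls by at least $c\delta^2|\zeta-\zeta_*|^2$ at each step, and $\zeta_n\to\zeta_*$. ∎

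### 2.5. The count

Let $A\notin\mathcal E_\delta$. By Lemmas 2, 4 and 5, every orbit converges to the central curve or to a curve in a zone with $G_*<0$. Each such zone has one attracting curve and one saddle, both with winding number $m$. The stable set of a saddle meets each plane $\theta=\text{const}$ in countably many smooth arcs, so it has measure zero. This proves (a).

By (10), $G_*\le-\delta^4$ when $I_0<(1-C\mu)A^2|f_m|^2/\delta^2$, and $G_*\ge\delta^4$ when $I_0>(1+C\mu)A^2|f_m|^2/\delta^2$. The levels belonging to $m$ are spaced by $2\pi$, which gives (2). The first inequality holds for every $A$ in the range, so the lower bound needs no exceptional set. Theorem 1 is proved. ∎

## 3. Weaker dissipation: dependence on the forcing amplitude

We now prove Theorem 2. Near a primary centre the map is given by (7) with $F=f$ and the signed label $b$. For $\sigma\le|b|\le1/\sigma$ we have $s=O(A^2)$ and $D=O(A^\kappa)$. At $s=D=0$ the map becomes

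$$q'=q+p,\qquad p'=p+b(1+\varepsilon\sin\theta)\cos q' .$$

It has the invariant curve $(q,p)=(\pi/2,0)$. Along this curve, the variations $v_n$ of $q_{n+1}$ obey

$$v_{n+1}+v_{n-1}+b\varepsilon\sin\theta_n\,v_n=(2-b)\,v_n . \tag{13}$$

This is exactly the almost Mathieu equation, with $\lambda=b\varepsilon/2$ and energy $E=2-b$. We use four published facts.

1. Its Lyapunov exponent equals $\max(0,\ln|\lambda|)$ on $\Sigma_\lambda$ [9], and it is positive off the spectrum.
2. At an irrational frequency, the Lyapunov exponent is continuous under uniform convergence of holomorphic matrix cocycles in a strip [10]. With fact 1, this shows that $\mathcal B_\varepsilon$ is the compact set on which the exponent of (13) vanishes.
3. Fix $\lambda$ and a full-measure set of rotation numbers. For almost every $E$ with zero exponent, the cocycle is analytically conjugate to a cocycle of rotations, and its rotation number lies in that set. See [11], Theorem 1.2 and the Kotani-theory lemma in its proof.
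4. For $|\lambda|<1$, the measure of $\Sigma_\lambda$ is $4(1-|\lambda|)$ [12].

For consecutive labels of the same sign, $b^2$ differs by $8\pi A^2$. Hence

$$\int|b|\,db=4\pi A^2\quad\text{over each interval between such labels.} \tag{14}$$

### 3.1. Upper bound

Suppose curves counted by $P_\sigma$ have labels tending to some $b_*\notin\mathcal B_\varepsilon$ as $A\to0$. The derivative cocycles along them converge in a strip to the cocycle of (13) at $b_*$. By fact 2 their exponents are eventually positive, which is impossible for attracting curves.

So for small $A$, all counted labels lie in any prescribed neighbourhood of $\mathcal B_\varepsilon$. Cover this set by finitely many open intervals whose union has nearly the same measure. Then (14) gives $\limsup\frac\pi2A^2P_\sigma\le\Phi(\varepsilon)$.

### 3.2. Lower bound

Since $\omega/2\pi$ is Diophantine, solving a cohomological equation turns the rotations in fact 3 into a constant rotation $Q_\alpha$. Let $\mathcal G_j$ be the set of $b$ with $1/j\le|b|\le j$ for which the linearized map can be reduced to some $Q_\alpha$ as follows. The conjugacy is real with determinant $\pm1$, it is holomorphic and bounded by $j$ in $|\operatorname{Im}\theta|<1/j$, and

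$$|e^{i(n\omega+2\alpha)}-1|\ge j^{-1}(1+|n|)^{-j}\qquad(n\in\mathbb Z). \tag{15}$$

By Montel's theorem this condition is closed in $(b,\varepsilon)$. The map $(b,\varepsilon)\mapsto(E,\lambda)$ is a diffeomorphism for $b\neq0$. By fact 3 and Fubini's theorem, for almost every $\varepsilon$ the increasing sets $\mathcal G_j$ exhaust $\mathcal B_\varepsilon$ up to a null set.

Fix such an $\varepsilon$ and an index $j$. Let a label $b$ lie within $CA^2$ of some $b_*\in\mathcal G_j$, and put $t=(b-b_*,s,D)$. Then $|t|\le CA^{\min(2,\kappa)}$. After the conjugacy for $b_*$, the map is $x'=\mathcal T(\theta,x;t)$. It is analytic in all variables, has Jacobian $B^2$, and satisfies

$$\mathcal T(\theta,0;0)=0,\qquad D_x\mathcal T(\theta,0;0)=Q_\alpha .$$

For any fixed $k$ we construct polynomials in $t$,

$$u(\theta;t)=O(t),\qquad \Pi(\theta;t)=\mathrm{Id}+O(t),\qquad M(t)=Q_\alpha+O(t),$$

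such that

$$\mathcal T(\theta,u(\theta))-u(\theta+\omega)=O(|t|^k),\qquad D_x\mathcal T(\theta,u(\theta))\,\Pi(\theta)-\Pi(\theta+\omega)M=O(|t|^k). \tag{16}$$

The coefficients of each monomial $t^l$ are found by prescribing

$$Q_\alpha u_l(\theta)-u_l(\theta+\omega)\qquad\text{and}\qquad Q_\alpha\Pi_l(\theta)-\Pi_l(\theta+\omega)Q_\alpha-M_l$$

in terms of coefficients already known. The matrix $M_l$ absorbs the mean in the second equation. Up to factors of modulus one, the remaining Fourier divisors are

$$e^{in\omega}-e^{\pm i\alpha},\qquad e^{in\omega}-e^{\pm2i\alpha},\qquad e^{in\omega}-1\ \ (n\ne0).$$

They have polynomial lower bounds, by (15) and the Diophantine condition. There are finitely many steps, so (16) holds in $|\operatorname{Im}\theta|<1/(2j)$, uniformly in $b_*\in\mathcal G_j$.

Take determinants in (16), then logarithms, and average over $\theta$. The terms with $\Pi$ cancel, leaving $\det M=B^2+O(|t|^k)$. By (15) with $n=0$, the eigenvalues of $M$ are non-real. Both therefore have modulus $B+O(|t|^k)$.

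Since $\delta\ge A^\nu$, we can choose $k$ so that $|t|^k\le\delta^7$. Substitute $x=u+\Pi\xi$ and apply Lemma 1 with $\rho=\delta/2$. We obtain an attracting holomorphic curve within $O(|t|)$ of the centre. It is counted by $P_\sigma$ whenever $\sigma\le1/(2j)$.

Thus every interval between labels that meets $\mathcal G_j$ has a counted endpoint. By (14),

$$\liminf_{A\to0}\ \frac\pi2A^2P_\sigma\ge\frac18\int_{\mathcal G_j}|b|\,db .$$

Letting $j\to\infty$ gives the limit in Theorem 2.

### 3.3. The function $\Phi$

We have $\mathcal B_0=[0,4]$ and $\mathcal B_\varepsilon\subset[-2/\varepsilon,2/\varepsilon]$, which gives the first two statements in (4). For the third, substitute $\lambda=|b|\varepsilon/2$ and $E=2-b$. Then $|b|\,db\,d\varepsilon=2\,dE\,d\lambda$, and $\Sigma_{-\lambda}=\Sigma_\lambda$. By fact 4,

$$\int_0^\infty\Phi\,d\varepsilon=\frac14\int_0^14(1-\lambda)\,d\lambda=\frac12 .$$

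Theorem 2 is proved. ∎

## 4. Results and discussion

The coexistence of stable curves observed in [4] is now a theorem in the limit of weak dissipation and weak pump. At $A=\delta^{(1+\kappa)/2}$ there are at least $c(1-B)^{-1+\kappa}$ such curves, for every irrational frequency and every modulation depth. Under the hypotheses of Theorem 1 they are the only attractors. There are no doubled curves and no strange attractors, chaotic or not.

The effect of modulation depends on the ratio $A^2/\delta$.

- When the ratio is small, modulation *increases* multistability. Each sideband creates its own family of curves encircling the origin, and the count is multiplied by $1+\varepsilon^2/2$.
- When the ratio is large, modulation destabilizes primary curves through the spectral gaps and the positive Lyapunov exponent of (13). Their number is multiplied by $\Phi(\varepsilon)$, which decays at least as fast as $\varepsilon^{-2}$. The area under $\Phi$ is $1/2$ for every frequency. This gives an exact mechanism for a decrease of the kind reported in [4] and discussed in [5].

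The exponent $1/2$ in Theorem 1 cannot be lowered. At $\varepsilon=0$, shifts in $\theta$ of an invariant curve are again invariant, so an attracting curve is a stable fixed point. Fixed points satisfy $I\big(\delta^2+4B\sin^2\frac{I+\psi}2\big)=A^2$, which has boundedly many roots per unit interval. Their trace is $2B(\cos(I+\psi)-I\sin(I+\psi))$, so stability requires $I|\sin(I+\psi)|\le3$. For small $A$ and $I\ge1$ this gives $I(A^2-\delta^2I)\le18$. Hence $I$ lies within $36/A^2$ of $0$ or of $A^2/\delta^2$. There are then only $O(A^{-2})$ attracting curves, and (3) fails once $\delta\ll A^2$.

Both theorems are asymptotic, with thresholds that we have not estimated. They do not certify the particular counts at $B=0.99$ in [4]. Theorem 2 counts only primary curves, so for the total number of attractors it is a lower bound. The crossover $A^2\asymp\delta$ and the limit $B\to1$ at fixed $A$ remain open.

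## References

1. U. Feudel, C. Grebogi, B. R. Hunt, J. A. Yorke, Map with more than 100 coexisting low-period periodic attractors, Phys. Rev. E 54 (1996) 71.
2. K. Ikeda, H. Daido, O. Akimoto, Optical turbulence: chaotic behavior of transmitted light from a ring cavity, Phys. Rev. Lett. 45 (1980) 709.
3. A. P. Kuznetsov, A. V. Savin, D. V. Savin, On some properties of nearly conservative dynamics of Ikeda map and its relation with the conservative case, arXiv:nlin/0612006.
4. M. V. Pozdnyakov, A. V. Savin, D. V. Savin, A nonlinear system with weak dissipation under external force on incommensurate frequency: coexistence of attractors, arXiv:1602.02548.
5. Y.-C. Lai, C. Grebogi, Quasiperiodicity and suppression of multistability in nonlinear dynamical systems, arXiv:1704.03938.
6. A. D. Morozov, K. E. Morozov, Global dynamics of systems close to Hamiltonian ones under nonconservative quasi-periodic perturbation, Rus. J. Nonlin. Dyn. 15 (2019) 187.
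7. A. Delshams, R. Ortega, A method of reduction for invariant curves of quasiperiodically forced maps, arXiv:2603.26912.
8. A. Yu. Jalnine, S. P. Kuznetsov, A. H. Osbaldestin, Dynamics of small perturbations of orbits on a torus in a quasiperiodically forced 2D dissipative map, arXiv:nlin/0506047.
9. J. Bourgain, S. Jitomirskaya, Continuity of the Lyapunov exponent for quasiperiodic operators with analytic potential, arXiv:math-ph/0110040.
10. A. Avila, S. Jitomirskaya, C. Sadel, Complex one-frequency cocycles, arXiv:1306.1605.
11. A. Avila, B. Fayad, R. Krikorian, A KAM scheme for SL(2,ℝ) cocycles with Liouvillean frequencies, arXiv:1001.2878.
12. S. Ya. Jitomirskaya, I. V. Krasovsky, Continuity of the measure of the spectrum for discrete quasiperiodic operators, arXiv:math/0107061.
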